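\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\pf}{p_{\rm f}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\A}{\mathsf{A}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\title{\bf Semi-classical motion of dressed electrons through the Cherenkov threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electron coupled to a massive Bose field is accelerated by a potential which varies on the scale $\e^{-1}$. Teufel and Spohn approximate its dynamics in operator norm as long as the momentum stays below the critical value at which the ground state band enters the continuum. We continue the approximation through this threshold, any finite number of times. At each passage exactly one boson is emitted, in an explicit state of momentum width $\e^{1/3}$. The error is $O(\e^\gamma)$ in operator norm for every $\gamma<1/3$. The coupling is fixed and the band is assumed to end in a non-degenerate way. We verify this assumption for the massive Nelson model at small coupling and for the Fr\"ohlich polaron at every coupling.
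\end{abstract}

\section{Introduction}

A slow electron in a medium does not radiate. It carries a cloud of virtual bosons and responds to a weak force like a single particle with a modified dispersion relation $E(p)$. If the force keeps acting, the momentum reaches a value $\pc$ at which a real boson can be emitted. One expects that the electron then sheds one boson, recoils, and is accelerated again. For electrons in semiconductors this picture goes back to Shockley \cite{Sh}, and the way in which such a band ends was discussed by Pitaevskii \cite{Pi}. We derive the picture from the Schr\"odinger equation and determine the wave function after each emission.

At total momentum $p\in\R^3$ the Hamiltonian is
\begin{equation}\label{H0}
H_0(p)=\tfrac12(p-\pf)^2+\int dk\,\omega(k)a^*(k)a(k)+\int dk\,v(k)\big(a(k)+a^*(k)\big).
\end{equation}
It acts on the bosonic Fock space $\mathcal F$ over $L^2(\R^3)$, and $\pf$ is the field momentum. For $|p|<\pc$ it has an isolated ground state $\psi(p)$ with energy $E(p)$. We add a potential $V(x)$, where $x=i\e\nabla_p$ is the macroscopic position, and denote by $U(t)$ the resulting evolution over the macroscopic time $t$. With $(J_0\phi)(p)=\phi(p)\psi(p)$, the main theorem of Teufel and Spohn \cite{TS} states that
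\begin{equation}\label{TS}
U(t)J_0\phi=J_0\,e^{-i(E(p)+V(x))t/\e}\phi+O(\e),
\end{equation}
uniformly in $\phi$, as long as the classical momenta keep a fixed distance from the sphere $|p|=\pc$. Our aim is to remove this restriction.

There are three difficulties. First, the gap closes at $\pc$, and $\psi(p)$ tends weakly to zero because one boson of the cloud becomes unbound. Second, the force acts on the electron and not on this boson. At distance $d$ from the sphere the binding energy is of order $d^2$ and the potential drop across the cloud is of order $\e/d$. So the emission takes place at $d\sim\e^{1/3}$, and the force shapes it at leading order. Third, an estimate in operator norm must cover states whose parts arrive at the threshold at different times.

The estimate (\ref{TS}) has been extended to all orders in $\e$ for isolated bands \cite{PST,NS}. Without a gap there are results for bands of eigenvalues which persist \cite{Te}, and for massless photons at small momenta and shorter times \cite{BCFFS}. None of them reaches the end of a band. The closest dynamical results concern time-dependent Hamiltonians with an eigenvalue that dives into the continuum \cite{PD,CJKN}. They show that the bound state is lost, provided it is still an eigenvector at the threshold. In our case it becomes a threshold resonance, a situation left open in \cite{CJKN}.

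We borrow several ideas. At weak coupling the spectrum near $\pc$ was reduced to a Friedrichs model by Minlos and by Angelescu, Minlos and Zagrebnov \cite{Mi,AMZ}. Our non-perturbative reduction uses the pull-through formula, as does the work of M{\o}ller \cite{Mo1} and Schmidt \cite{Sc} on the absence of ground states. The limiting problem is a zero range interaction in a constant field \cite{DD} whose strength varies linearly in time. We solve it by the method of Demkov and Osherov \cite{DO}. Matching an explicit inner solution to adiabatic ones is Hagedorn's strategy for level crossings \cite{Ha}.

Section 2 contains the setting and the results, and Section 3 collects semi-classical tools. The end of the band is analyzed in Section 4 and the zero range problem in Section 5. The main theorem is proved in Section 6 and applied to wave packets in Section 7.

\section{General setting and main results}

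\subsection{General setting}

We consider (\ref{H0}) in two cases, with a coupling constant $g>0$.
\begin{itemize}
\item[(N)] The massive Nelson model: $\omega(k)=(m^2+k^2)^{1/2}$ with $m>0$, and $v=g\widehat\rho/\sqrt{2\omega}$ with a radial, strictly positive, real analytic Schwartz function $\widehat\rho$.
\item[(F)] The Fr\"ohlich polaron: $\omega=1$ and $v(k)=g/|k|$.
\end{itemize}
On $\mathcal H=L^2(\R^3,dp;\mathcal F)$ let
\[
H=H_0+V(x),\qquad U(t)=e^{-iHt/\e},\qquad F=-\nabla V .
\]
As in \cite{TS}, $V$ is real and $\int dk\,|k|^n|\widehat V(k)|<\infty$ for all $n$. We write $N$ for the number operator and $\Omega$ for the vacuum. The following facts are known \cite{Fr,Sp,Mo1,Mo2,My}.
\begin{itemize}
\item[(a)] $H_0(p)$ is self-adjoint on a domain independent of $p$, and $(p-\pf)^2+N\le C(H_0(p)+C)$.
\item[(b)] $E(p)=\inf\sigma(H_0(p))$ is continuous, radial and minimal at $0$. The essential spectrum starts at
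$\Sigma(p)=\inf_k\,(E(p-k)+\omega(k))$.
\item[(c)] Call $\Phi\in\mathcal F$ positive if all components of $(-1)^N\Phi$ are. If $E(p)$ is an eigenvalue, it is simple and has a strictly positive normalized eigenvector $\psi(p)$.
\item[(d)] On $D(H_0(p)^2)$ one has, for almost every $k$, the pull-through formula
\begin{equation}\label{pull}
a(k)H_0(p)=\big(H_0(p-k)+\omega(k)\big)a(k)+v(k).
\end{equation}
\end{itemize}

Let $\pc$ be the smallest radius at which $E=\Sigma$. For $|p|<\pc$ both $E$ and $\psi$ are analytic, and $\langle\psi,\nabla\psi\rangle=0$ because $\psi$ is real. If $\pc=\infty$, the restriction in (\ref{TS}) is void. We say that the band \emph{ends regularly} if $\pc<\infty$ and the following holds.
\begin{itemize}
\item[(R1)] For $|p|=\pc$ all minimizing sequences for $\Sigma(p)$ converge to one point $k_*(p)$, and $q_*(p)=p-k_*(p)$ satisfies $|q_*|<\pc$.
\item[(R2)] The matrices $\nabla^2E(q_*)$ and $\A=\nabla^2E(q_*)+\nabla^2\omega(k_*)$ are invertible.
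\item[(R3)] $\Sigma(p)-E(p)\ge C^{-1}(\pc-|p|)^2$ for $|p|<\pc$.
\end{itemize}
Then $k_*$, $q_*$, $\A$ and $\Sigma$ are defined and analytic near the sphere $|p|=\pc$. We show in Section 4 that there is a radial analytic function $\kappa$ near this sphere, which vanishes on it with negative radial derivative, such that
\[
E(p)=\Sigma(p)-\tfrac12\kappa(p)^2\qquad\text{for }|p|\le\pc .
\]
We fix a real $E_1\in C_0^\infty(\R^3)$ which equals $E$ for $|p|\le\pc$ and $\Sigma-\kappa^2/2$ near the sphere.

A dressed electron of momentum $q$ together with $n$ free bosons has the effective dynamics
\[
H^{(n)}=E_1(q)+V(x)+\sum_{j=1}^n\omega(k_j),\qquad U^{(n)}(t)=e^{-iH^{(n)}t/\e}
\]
on $L^2(\R^{3+3n})$. The positions are $x=i\e\nabla_q$ and $y_j=i\e\nabla_{k_j}$. To embed this space into $\mathcal H$, set $\psi(p)=0$ for $|p|\ge\pc$ and fix $\chi\in C_0^\infty(\R^3\setminus\{0\})$ equal to $1$ near the sphere $|k|=|k_*|$. For $\Theta\in L^2(\R^{3n};\mathcal H)$ define
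\[
(I_n\Theta)(p)=\int\prod_{j=1}^n\big(dk_j\,\chi(k_j)a^*(k_j)\big)\,\Theta\big(p-\textstyle\sum_jk_j,k_1,\dots,k_n\big),
\]
and let $J_n=I_nJ_0$.

The classical motion follows the Hamiltonian flow of $H^{(n)}$ while $|q|<\pc$. When $|q|$ reaches $\pc$, a boson is created at position $x$ with momentum $k_*(q)$, and $q$ jumps to $q_*(q)$. We call an orbit \emph{regular} on $[0,T]$ if $F(x)\cdot q>0$ at every arrival at the sphere and no emitted boson meets the electron again. The second condition is automatic for a short time $s$ after an emission, since then $x-y=\frac12s^2\,\nabla^2E(q_*)F+O(s^3)$.

\subsection{Main results}

The emission is described by universal functions of two parameters $\alpha>0$ and $\beta\in\R^3\setminus\{0\}$. With $Q(\kappa,\xi)=\frac12(\kappa^2+\xi^2)$ on $\R\times\R^3$ and $\sqrt i=e^{i\pi/4}$, let
\begin{align}
M(\lambda)&=\frac{i}{\sqrt{2\pi i}}\int_0^\infty\frac{dt}{t^{5/2}}\Big(e^{i\lambda t-i\beta^2t^3/24}-1-i\lambda t\Big),\label{M}\\
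c_{\alpha,\beta}(\kappa)&=\frac{e^{i\kappa^3/6\alpha}}{2\pi\sqrt{2\pi i\alpha}}\int_\R d\lambda\;e^{i(\lambda\kappa-M(\lambda))/\alpha},\label{c}\\
w_{\alpha,\beta}(\kappa,\xi)&=i\int_\R dt\;c_{\alpha,\beta}(\kappa+\alpha t)\,\exp\Big(-i\int_0^tds\,Q(\kappa+\alpha s,\xi-\beta s)\Big).\label{w}
\end{align}
The last two are oscillatory integrals. The function $G_{\alpha,\beta}=w_{\alpha,\beta}(0,\cdot)$ will turn out to be a Schwartz function of norm one.

Let $|p_*|=\pc$ and $F(x_*)\cdot p_*>0$. For $(x,p)$ near $(x_*,p_*)$ we set
\[
\alpha=-F(x)\cdot\nabla\kappa(p),\qquad \beta=\A^{-1/2}\,\nabla^2E(q_*)\,F(x),
\]
\begin{equation}\label{e}
e(x,p;k)=-(\det\A)^{1/4}\,w_{\e\alpha,\e\beta}\big(\kappa(p),\A^{1/2}(k_*(p)-k)\big).
\end{equation}
A vector valued symbol $b(x,p)=\int d\eta\,\widehat b(\eta,p)e^{i\eta\cdot x}$ is quantized by inserting $x=i\e\nabla_p$ in this order of factors. We call the result $\Op(b)$. Fix a smooth $\theta$ with $\theta=0$ on $(-\infty,-2]$ and $\theta=1$ on $[-1,\infty)$, and put $\theta_L(p)=\theta(\kappa(p)/L\e^{1/3})$. Let $\zeta(x,p)$ be a smooth cutoff of sufficiently small support which equals $1$ near $(x_*,p_*)$. The \emph{emission operator} at $(x_*,p_*)$ is $\mathcal B=\mathcal B_1$, where
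\begin{equation}\label{B}
\mathcal B_L=\Op\big(-\zeta\,(F\cdot\nabla\theta_L)\,e\big).
\end{equation}
It maps a function of $p$ to a function of $(p,k)$, which we regard as a function of $(q,k)=(p-k,k)$. It does not act on bosons emitted earlier.

Consider an orbit which starts without bosons at $z_0=(x_0,q_0)$, $|q_0|<\pc$, and is regular on $[0,T]$. Let $t_1<\dots<t_r<T$ be its emission times and $\mathcal B^{(n)}$ the corresponding emission operators. For $\delta>0$ define $\mathcal V_0(t)=U^{(0)}(t)$ and
\begin{equation}\label{Vn}
\mathcal V_n(t)=\int_{t_n-\delta}^{t_n+\delta}ds\;U^{(n)}(t-s)\,\mathcal B^{(n)}\,\mathcal V_{n-1}(s).
\end{equation}
We write $b^{\rm W}$ for the semi-classical Weyl quantization of $b$.

\begin{theorem}\label{main}
Let the band end regularly and let the orbit of $z_0$ be regular on $[0,T]$. For every sufficiently small $\delta>0$ there is a neighborhood $\mathcal O$ of $z_0$ with the following property. For $b\in C_0^\infty(\mathcal O)$ and $\gamma<1/3$ there is a $C<\infty$ such that
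\begin{equation}\label{maineq}
\big\|\big(U(t)J_0-J_n\mathcal V_n(t)\big)\,b^{\rm W}\big\|_{\mathcal L(L^2(\R^3),\mathcal H)}\le C\e^\gamma
\end{equation}
for all small $\e$ and all $t\in[0,T]$ at distance at least $\delta$ from the emission times. Here $n$ is the number of emission times before $t$.
\end{theorem}

For $n=0$ this follows from (\ref{TS}). By a partition of unity the theorem applies to any compact set of initial points with regular orbits, at any time which is an emission time for none of them. The proof also yields the state during an emission, see (\ref{duh}). We expect the error to be of exact order $\e^{1/3}$, but we prove neither the endpoint nor a lower bound. Tangential arrivals and recollisions are not treated.

\subsection{The massive Nelson model and the polaron}

\begin{proposition}\label{models}
The band ends regularly in case {\rm(N)} for all sufficiently small $g>0$, and in case {\rm(F)} for all $g>0$.
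\end{proposition}

The proof is given at the end of Section 4. For the Nelson model at large coupling (R1)--(R3) remain assumptions. They concern only the function $E$.

\section{Preliminaries from semi-classical analysis}

A family $\phi=\phi^\e$ of polynomially bounded norm is \emph{localized} on a compact subset of phase space if $\phi-b^{\rm W}\phi=O(\e^\infty)$ for every $b\in C_0^\infty$ which equals $1$ near that set. By Egorov's theorem $U^{(n)}(t)$ transports localization along the classical flow. For the pseudodifferential calculus see \cite{DS}.

Since $e^{i\eta\cdot x}$ is the translation by $\e\eta$, Taylor's formula gives for a family of bounded operators $A(p)$
\begin{equation}\label{comm}
[V(x),A]=-i\e\,\nabla A\cdot F(x)+O\big(\e^2\sup\|\nabla^2A\|\big).
\end{equation}
Let $f_0\in C_0^\infty(\R)$ equal $1$ near the range of $E_1$. By (\ref{comm}), $Hf_0(H_0)=f_0(H_0)H'+O(\e)$, where $H'$ is $V$ plus a bounded truncation of $H_0$. Fix $f\in C_0^\infty(\R)$ equal to $1$ on an interval which contains $\sigma(H')$ for all $\e$. Then $(1-f(H))f_0(H_0)=O(\e)$, and hence
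\begin{equation}\label{energy}
\|(1-f(H))\Psi\|\le C\|(H_0-E_1)\Psi\|+C\e\|\Psi\|.
\end{equation}

The adjoint of (\ref{pull}) shows that
\begin{equation}\label{contr}
HI_n-I_n\big(H+\textstyle\sum_j\omega(k_j)\big)=\sum_jI_{n-1}C_j ,
\end{equation}
where $(C_j\Theta)(p)=\int dk_j\,(\chi v)(k_j)\Theta(p-k_j,k_j)$. Integration by parts gives $C_j(x-y_j)^\nu=O(\e^{|\nu|})$ for every multi-index $\nu$. For $n=0$ the next lemma is the theorem of \cite{TS}.

\begin{lemma}\label{adia}
Let $n\in\{0,1\}$ and let $\phi_s=U^{(n)}(s)\phi$, $0\le s\le t$, be localized on a compact set on which $|q|<\pc$. Then for every $l$
\[
\|U(t)J_n\phi-J_n\phi_t\|\le C\e\|\phi\|+O(\e^\infty)+\frac{C_l}{\e}\sup_s\big\|\langle(x-y)/\e\rangle^{-l}\phi_s\big\|,
\]
where the last term is absent for $n=0$.
\end{lemma}

\begin{proof}
Let $\chi_0\in C_0^\infty(\{|q|<\pc\})$ equal $1$ near the momenta in question, and put
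\[
J^\e=\chi_0\psi+i\e\chi_0\,(H_0-E)^{-1}\nabla\psi\cdot F(x).
\]
By (\ref{comm}), $HJ^\e-J^\e H^{(0)}=-i\e\psi\,\nabla\chi_0\cdot F+O(\e^2)$. By (a) this remains true with $N^{1/2}$ applied. Each commutator of $J^\e$ with $x$ yields a factor $\e$, so $C_1J^\e(x-y)^\nu=O(\e^{|\nu|})$. Now use (\ref{contr}) and Duhamel's formula for $I_nJ^\e$.
\end{proof}

Let $N_\chi$ be one plus the number of bosons with momentum in $\operatorname{supp}\chi$. Iterating (\ref{pull}) gives the usual higher order bounds: $N_\chi^l(1+|p-\pf|)f(H)$ and $N_\chi^lJ_n$ are bounded uniformly in $\e$ for every $l$. Since $I_nN_\chi^{-n/2}$ is bounded, interpolation shows:
\begin{equation}\label{interp}
\begin{gathered}
\text{if $\Theta=O(\e^\gamma)$ and $N_\chi^l\Theta=O(1)$ for all $l$,}\\
\text{then $I_n\Theta=O(\e^{\gamma'})$ for all $\gamma'<\gamma$.}
\end{gathered}
\end{equation}
This allows us to treat distant bosons as spectators.

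\begin{lemma}\label{spec}
Let $\Theta_s=e^{-i(H+\sum\omega(k_j))s/\e}f(H)\Theta$ with $\Theta=O(1)$. Let $\zeta_0(x,y_1,\dots,y_n)\in C_0^\infty$ vanish near all sets $\{y_j=x\}$. Suppose that $(1-\zeta_0)\Theta_s=O(\e^\gamma)$ for $0\le s\le t$, with $\gamma\le1$. Then $U(t)I_n\Theta_0-I_n\Theta_t=O(\e^{\gamma'})$ for all $\gamma'<\gamma$.
\end{lemma}

\begin{proof}
Take a second such cutoff $\zeta'$ which equals $1$ near $\operatorname{supp}\zeta_0$. By (\ref{interp}) it suffices to estimate the derivative of $U(-s)I_n\zeta'\Theta_s$. The terms (\ref{contr}) contribute $O(\e^\infty)$. The remaining ones are, up to a unitary,
\[
I_n\Big((p-\pf)\cdot\nabla_x\zeta'+\sum_j\nabla\omega(k_j)\cdot\nabla_{y_j}\zeta'\Big)\Theta_s+O(\e).
\]
The vectors $\nabla\zeta'\,\Theta_s$ are $O(\e^\gamma)$. This also holds in the form norm of $H$, because $\nabla\zeta'$ commutes with smooth energy cutoffs up to $O(\e)$. Apply (a) and (\ref{interp}).
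\end{proof}

Finally we bound the time spent near the threshold. Let $(x_*,p_*)$ be as in Section 2.2, and let $\zeta_1(x)$, $\zeta_2(p)$ be real cutoffs of small support with $\zeta_1\zeta_2=1$ near $\operatorname{supp}\zeta$. Put
\[
\varpi=\big(1+\e^{-2/3}\kappa(p)^2\big)^{-1/2},\qquad W=\zeta_2\,\varpi\,\zeta_1 .
\]

\begin{lemma}\label{smooth}
$\int_{-1}^1ds\,\|WU(s)f(H)\Psi\|^2\le C\e^{1/3}\|\Psi\|^2$. The same holds, without $f(H)$, for $U^{(0)}$ and for $U^{(1)}$ with $p=q+k$.
\end{lemma}

\begin{proof}
The operator $A=-\zeta_1\zeta_2^2\arctan(\e^{-1/3}\kappa)\,\zeta_1$ is bounded. By (\ref{comm}) and (a), between two factors $f(H)$,
\[
\frac i\e[H,A]=\e^{-1/3}W^*\alpha W+O(1).
\]
On the supports, $\alpha=-F(x)\cdot\nabla\kappa(p)$ is close to a positive constant. Hence the right side is at least $C^{-1}\e^{-1/3}W^*W-C$. Integrate over $s$. For $H^{(n)}$ the velocity is bounded and no energy cutoff is needed.
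\end{proof}

\section{The end of the band}

In this section we assume only $\pc<\infty$, (R1) and (R2). Fix $p_*$ with $|p_*|=\pc$ and a small closed ball $B$ around $k_*(p_*)$. The momentum $p$ varies in a neighborhood of $p_*$ which we shrink as needed. Put
\[
K=H_0(p)-\Sigma(p),\qquad h(k)=E(p-k)+\omega(k)-\Sigma(p),\qquad \psi_*=\psi(q_*(p)).
\]
Define $Z,S:\mathcal F\to L^2(B)$ by
\[
(Z\Phi)(k)=\langle\psi(p-k),a(k)\Phi\rangle,\qquad (S\Phi)(k)=v(k)\langle\psi(p-k),\Phi\rangle .
\]
On $L^2(B)$ the operator $Z^*$ is the fiber of $J_1$. From (\ref{pull}) we get
\begin{equation}\label{inter}
ZK=hZ+S .
\end{equation}
Moreover $a(k)\psi(q)=-v(k)(H_0(q-k)+\omega(k)-E(q))^{-1}\psi(q)$ is analytic for $|q|<\pc$ and $k\ne0$. Hence $ZZ^*=1+\Lambda$, where $\Lambda$ has the analytic kernel $\langle a(k')\psi(p-k),a(k)\psi(p-k')\rangle$. We take $B$ so small that $\Lambda$ has norm at most $1/2$ on $L^\infty(B)$.

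By the Morse lemma there is an analytic coordinate $\xi=\xi(k,p)$ near $B$ with
\[
h=\tfrac12\xi^2,\qquad \xi=\A^{1/2}(k_*-k)+O(|k-k_*|^2).
\]
Thus $Q=h+\kappa^2/2$, where for the moment $\kappa$ is an independent variable.

Let $\mathcal A$ be the Banach space of bounded holomorphic functions on a small complex neighborhood of $B$. Let $\mathcal D$ be the Banach space of those $\Xi\in\mathcal F$ for which $B\ni k\mapsto a(k)\Xi$ has a bounded holomorphic extension to the same neighborhood. The vectors $\psi(q)$, $q$ near $p_*-B$, belong to $\mathcal D$ and depend analytically on $q$. The functional
\[
\mathcal I_\kappa(\sigma)=\int_Bdk\,\frac{\sigma(k)}{h(k)+\kappa^2/2},\qquad \kappa>0,\quad\sigma\in\mathcal A,
\]
extends analytically to $(p,\kappa)$ near $(p_*,0)$, and
\begin{equation}\label{dI}
\partial_\kappa\mathcal I_\kappa(\sigma)\big|_{\kappa=0}=-4\pi^2(\det\A)^{-1/2}\sigma(k_*).
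\end{equation}
Indeed, a small ball $|\xi|\le r_0$ contributes $8\pi\int_0^{r_0}dr\,r^2\bar\sigma(r^2)/(r^2+\kappa^2)$, where $\bar\sigma$ is the spherical mean of $\sigma$ times the Jacobian. Dividing the numerator by $r^2+\kappa^2$ leaves an analytic term and $-8\pi\kappa\,\bar\sigma(-\kappa^2)\big(\frac\pi2-\arctan\frac{\kappa}{r_0}\big)$.

We first study $K^\sharp=K+|\psi_*\rangle\langle\psi_*|$. The following proof adapts G\'erard's compactness argument \cite{Ge}.

\begin{lemma}\label{coer}
$K^\sharp+Z^*Z\ge C^{-1}$ for $p$ near $p_*$.
\end{lemma}

\begin{proof}
By continuity we may take $p=p_*$, where $K\ge0$. Suppose the form tends to zero on unit vectors $\Phi_n$. We may assume that their spectral supports with respect to $K$ shrink to $\{0\}$. By (R1) and (a),
\begin{align*}
D(k)&:=H_0(p-k)+\omega(k)-\Sigma(p)+1_B(k)|\psi(p-k)\rangle\langle\psi(p-k)|\\
&\phantom{:}\ge C^{-1}\big(1+(p-k-\pf)^2\big).
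\end{align*}
By (\ref{pull}), $a(k)\Phi_n=-v(k)D(k)^{-1}\Phi_n+o(1)$ in $L^2(dk;\mathcal F)$. The Cauchy--Schwarz inequality in $k$ gives
\[
\int_{|k|>R}dk\,v^2\|D^{-1}\Phi_n\|^2\le C\|1_{|k|>R}\,v^2\|_{L^2},
\]
which is small for large $R$. On $|k|\le R$ we approximate $D^{-1}$ uniformly by step functions. Thus $\limsup_n\langle\Phi_n,d\Gamma(1-\Pi)\Phi_n\rangle$ is arbitrarily small for suitable finite rank projections $\Pi$ in $L^2(dk)$. Since $\langle\Phi_n,N\Phi_n\rangle$ is bounded, the sequence is precompact. A limit point is a ground state orthogonal to $\psi_*$, which contradicts (c).
\end{proof}

\begin{lemma}\label{end}
Near $p_*$ there are analytic functions $\kappa(p)\in\R$, $\sigma(p)\in\mathcal A$ and $\Phi_0(p)\in\mathcal D\cap D(H_0)$ with the following properties.
\begin{enumerate}
\item $\kappa$ is radial and vanishes for $|p|=\pc$. If $\kappa\le0$, then $K\ge0$. If $\kappa>0$, the negative spectrum of $K$ is the simple eigenvalue $-\kappa^2/2$.
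\item For $|p|<\pc$,
\begin{equation}\label{psi}
\psi(p)=\frac{\sqrt\kappa}{2\pi}\Big(Z^*\frac{\sigma}{Q}+\Phi_0\Big).
\end{equation}
For $|p|=\pc$ one has $\sigma(k_*)=-(\det\A)^{1/4}$.
\item With $\Xi(k)=v(k)\sigma(k)\psi(p-k)$, on both sides of the sphere,
\begin{equation}\label{Phi0}
(K+\tfrac12\kappa^2)\Phi_0=-Z^*\sigma-\mathcal I_\kappa(\Xi).
\end{equation}
\item Let $R_\mu=(K+\frac12\kappa^2+\mu^2)^{-1}$ for small $\mu>0$ with $\mu\ge\kappa$. Then
\[
\|R_\mu^{1/2}\|_{\mathcal L(\mathcal D,\mathcal F)}\le C\mu^{-1/2},\qquad \partial_p^\nu R_\mu=R_\mu^{1/2}\,O(\mu^{-|\nu|})\,R_\mu^{1/2}.
\]
\end{enumerate}
In particular {\rm(R3)} is equivalent to $\nabla\kappa(p_*)\ne0$.
\end{lemma}

\begin{proof}
\emph{Reduction to $\mathcal A$.} We have $ZK^\sharp=hZ+S^\sharp$, where $(S^\sharp\Phi)(k)=\langle\Xi_k,\Phi\rangle$ and $\Xi_k=v(k)\psi(p-k)+(Z\psi_*)(k)\psi_*$. By Lemma \ref{coer}, $\tilde R=(K^\sharp+Z^*Z+\kappa^2/2)^{-1}$ is analytic near $(p_*,0)$. Commuting $a(k)$, $k\in B$, through gives
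\[
a(k)\tilde R=\big(D(k)+\tfrac12\kappa^2\big)^{-1}\big(a(k)-A(k)\tilde R\big)
\]
with bounded operators $A(k)$ analytic in $(k,p)$. So $\tilde R$ is also analytic as an operator on $\mathcal D$.

Let $\kappa>0$, $\sigma\in\mathcal A$ and $\Xi\in\mathcal D$. Set $u=\sigma/Q$, $\Phi=\tilde R(\Xi+Z^*u)$ and $d=u-Z\Phi$. Then
\begin{equation}\label{red}
(K^\sharp+\tfrac12\kappa^2)\Phi=\Xi+Z^*d,\qquad (Q+1+\Lambda)d=\sigma+S^\sharp\Phi-Z\Xi ,
\end{equation}
where the second identity is $Z$ applied to the first. Hence $d=0$ if and only if
\begin{equation}\label{fred}
(1+\mathcal T)\sigma=Z\Xi-S^\sharp\tilde R\,\Xi,\qquad (\mathcal T\sigma)(k)=\mathcal I_\kappa\big(\sigma\,Z\tilde R\,\Xi_k\big).
\end{equation}
The operator $\mathcal T$ is analytic near $(p_*,0)$. It is compact on $\mathcal A$, since $\Xi_k$ is holomorphic on a larger neighborhood of $B$.

We claim that $1+\mathcal T$ is injective at $(p_*,0)$. Let $\sigma$ be a null vector and use (\ref{red}) with $p=p_*$, $\Xi=0$ and $\kappa\downarrow0$. Then $\|d\|_\infty=O(\kappa)$. Since $K\ge0$,
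\[
|\langle\psi_*,\Phi\rangle|^2\le\langle Z\Phi,d\rangle\le\|u\|_1\|d\|_\infty=O(\kappa).
\]
As $\Xi_{k_*}$ is a multiple of $\psi_*$, it follows that $\sigma(k_*)=-(\mathcal T\sigma)(k_*)=0$. Therefore $\sigma/h\in L^2$, and (\ref{red}) holds at $\kappa=0$ with $d=0$. So $K^\sharp\Phi=0$, which forces $\Phi=0$ by (c). Then $\sigma=hZ\Phi=0$, as claimed.

Thus $1+\mathcal T$ is invertible near $(p_*,0)$. An eigenvector of $K^\sharp$ with small eigenvalue $-\kappa^2/2<0$ would produce the nonzero null vector $QZ\Phi$. Hence $K^\sharp\ge0$ near $p_*$, by (b). The matrix elements of $(K^\sharp+\kappa^2/2)^{-1}$ are bounded on $\mathcal D\times\mathcal D$, uniformly in small $\kappa$, and
\[
\Gamma(p,\kappa)=\big\langle\psi_*,(K^\sharp+\tfrac12\kappa^2)^{-1}\psi_*\big\rangle
\]
extends analytically to a neighborhood of $(p_*,0)$. It is radial in $p$.

\emph{Proof of} (i)--(iii). Take $\Xi=\psi_*$ in (\ref{fred}). Then $\Phi=(K^\sharp+\kappa^2/2)^{-1}\psi_*$ equals $Z^*u+\Phi_0$, where
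\[
\Phi_0=\tilde R\big(\psi_*-Z^*\sigma-S^{\sharp*}u-Z^*\Lambda u\big).
\]
This vector is analytic in $(p,\kappa)$, because $u$ enters only through $\mathcal I_\kappa$. For $\kappa>0$, the number $-\kappa^2/2$ is an eigenvalue of $K$ if and only if $\Gamma=1$, and then $\Phi$ is the eigenvector. Letting $|p|\uparrow\pc$ we find $\Gamma(p_*,0)=1$. Whenever $\Gamma=1$, (\ref{red}) gives $\sigma(k_*)=-v(k_*)$. Furthermore, as $\kappa\downarrow0$,
\[
-\partial_\kappa\Gamma=\kappa\|\Phi\|^2\to4\pi^2(\det\A)^{-1/2}\sigma(k_*)^2 .
\]
So $\partial_\kappa\Gamma(p_*,0)<0$, and the equation $\Gamma=1$ defines $\kappa(p)$. This proves (i). Multiplying $\sigma$ and $\Phi_0$ by $2\pi(-\partial_\kappa\Gamma)^{-1/2}$ we obtain (ii). For $|p|<\pc$, (\ref{Phi0}) follows from (\ref{psi}) and the adjoint of (\ref{inter}). It extends by analyticity.

\emph{Proof of} (iv). Let $\kappa'=(\kappa(p)^2+2\mu^2)^{1/2}$. Then
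\[
R_\mu=(K^\sharp+\tfrac12\kappa'^2)^{-1}+\frac{|\Phi\rangle\langle\Phi|}{1-\Gamma},
\]
with $\Phi$ and $\Gamma$ evaluated at $\kappa'$. Since $1-\Gamma\ge C^{-1}(\kappa'-\kappa(p))\ge C^{-1}\mu/2$, the first bound follows. Next, $\tilde K=K+\kappa(p)^2/2$ is nonnegative, and its derivatives of order at least two are bounded scalars. Expanding $\tilde K\ge0$ at the points obtained from $p$ by changing $p_j$ by $\pm\mu$ gives $\pm\mu\,\partial_j\tilde K\le\tilde K+C\mu^2$. This implies the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{models}]
(N) For $g=0$ let $\Sigma_0(p)$ be the minimum of the strictly convex function $\frac12(p-k)^2+\omega(k)$. At the minimizer $q_*=\nabla\omega(k_*)$, so $|q_*|<1$. The function $p^2/2-\Sigma_0$ has radial derivative $|k_*|$, is negative for $|p|\le1$ and tends to infinity. It thus has a single, simple zero $\pc^0>1$. States with two or more bosons have energy at least
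\[
\min_k\big(\tfrac12(p-k)^2+(4m^2+k^2)^{1/2}\big)>\Sigma_0(p).
\]
Hence (R1), (R2) and Lemma \ref{coer} hold for $g=0$ and $|p|=\pc^0$, with $\psi_*=\Omega$.

By perturbation theory these properties persist for small $g$ and $|p|$ near $\pc^0$, and $E<\Sigma$ for all smaller $|p|$. The operators $\tilde R$ and $\mathcal T$ are analytic in $g$ as well. For $g=0$ we have $\mathcal T=0$ and $\Gamma(p,0)=(1+p^2/2-\Sigma_0)^{-1}$. So for small $g$ the function $\Gamma(\cdot,0)$ crosses the value $1$ once near $\pc^0$, with nonzero radial derivative. Since $E<\Sigma$ if and only if $\Gamma(p,0)>1$, the crossing is at $\pc$, and $\nabla\kappa=-\nabla_p\Gamma/\partial_\kappa\Gamma\ne0$ there.

(F) Schmidt \cite{Sc} proved that $\pc<\infty$ for all $g$. By \cite{Po1}, $E$ is non-decreasing in $|p|$, strictly increasing below $\pc$, and has finite effective mass. This gives (R1) and (R2) with $k_*=p$ and $q_*=0$. Theorem 1 of \cite{Po2}, in the limit of coinciding momenta, gives $|\nabla E(p)|\ge|p|\,\langle\Omega,\psi(p)\rangle^2$ for $|p|<\pc$. Since $|\nabla E|=\kappa|\nabla\kappa|$, it remains to bound $\langle\Omega,\psi\rangle/\sqrt\kappa$ from below.

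Let $\Pi$ project onto the states with no boson in a small ball $B'$ around $k_*(p_*)$. By (\ref{psi}), $\Pi\psi/\sqrt\kappa$ converges in norm as $p\to p_*$. If $B'$ is small, the one-boson component of the limit is nonzero, because $\sigma/h\notin L^2(B)$. The vector $e^{-H_0(p)}\Omega$ is continuous in $p$ and strictly positive \cite[Theorem 6.3]{My}. Therefore
\[
\frac{\langle\Omega,\psi\rangle}{\sqrt\kappa}\ge e^{E(p)}\Big\langle e^{-H_0(p)}\Omega,\frac{\Pi\psi}{\sqrt\kappa}\Big\rangle,
\]
and the right side has a strictly positive limit.
\end{proof}

\section{The zero range problem}

Let $u_{\alpha,\beta}$ be defined as $w_{\alpha,\beta}$ in (\ref{w}), with the integral restricted to $t\ge0$. We drop the parameters and write
\[
\mathsf D=-\alpha\partial_\kappa+\beta\cdot\nabla_\xi,\qquad c_0=\frac{\sqrt\kappa}{2\pi},\qquad \kappa_-=\max(-\kappa,0).
\]

\begin{lemma}\label{zero}
The following holds locally uniformly in $(\alpha,\beta)$. The estimates also hold for all derivatives with respect to these parameters.
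\begin{enumerate}
\item $c$ is smooth and decays rapidly with all derivatives as $\kappa\to-\infty$. For $\kappa\ge1$, $c-c_0$ is a symbol of order $-5/2$.
\item $|\partial_\kappa^l\partial_\xi^\nu u|\le C\langle\kappa_-\rangle^{C}\langle\kappa\rangle^{1/2-l}(1+|\kappa|+|\xi|)^{-2-|\nu|}$. For $\kappa\ge1$ the same bound holds for $u-c_0/Q$ with an extra factor $\kappa^{-3}$. For $\kappa\le-1$ it holds for $u-w$ with any extra negative power of $|\kappa|$. The function $G=w(0,\cdot)$ is a Schwartz function.
\item $(Q-i\mathsf D)u=c$, $(Q-i\mathsf D)w=0$, and
\begin{equation}\label{bc}
\int d\xi\,\Big(u-\frac{2c}{\xi^2}\Big)=-4\pi^2\kappa\,c .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\beta=0$ the integral (\ref{M}) equals $M_0(\lambda)=-\frac13(-2\lambda)^{3/2}$ for $\lambda\le0$ and $M_0(\lambda)=-\frac i3(2\lambda)^{3/2}$ for $\lambda\ge0$. The difference $M-M_0$ is a multiple of
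\[
\int_0^\infty dt\,t^{-5/2}e^{i\lambda t}\big(e^{-i\beta^2t^3/24}-1\big),
\]
so it is bounded. Rotating the contour to $\arg t=-\pi/6$ shows that it is a symbol of order $-3/2$ as $\lambda\to-\infty$. Integrating by parts in (\ref{M}) for $t\ge C\langle\lambda\rangle^{1/2}$, we see that $M$ is smooth with polynomially bounded derivatives.

After a smooth partition, the region $\lambda\ge-2$ therefore contributes a Schwartz function to (\ref{c}). For $\lambda\le-1$ put $\lambda=-r^2/2$. The phase becomes $(r^3/3-\kappa r^2/2)/\alpha$, and the amplitude is $r$ plus a symbol of order $-2$. There is no critical point for $\kappa\le0$. For large $\kappa$ the only one is $r=\kappa$, with value $-\kappa^3/6\alpha$ and second derivative $\kappa/\alpha$. Stationary phase, with large parameter $\kappa^3$, gives (i).

(ii) Write $z=(\kappa,\xi)$. Outside a narrow cone around the direction $(-\alpha,\beta)$ we have $|z+t(\alpha,-\beta)|\ge C^{-1}(|z|+t)$ for $t\ge0$. There, for $|z|\ge1$, repeated integration by parts in $t$ gives
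\begin{equation}\label{expa}
u\sim\sum_{n\ge0}(iQ^{-1}\mathsf D)^nQ^{-1}c .
\end{equation}
The $n$-th term is $O(\langle\kappa\rangle^{1/2-n}|z|^{-2-2n})$ and has the stated behavior under derivatives. Each derivative of the remainder costs at most a factor $(|z|+t)^3$ under the integral, which is compensated by taking more terms. Inside the cone $|z|\le C\kappa_-$, and splitting the integral at $t=C\langle z\rangle$ gives polynomial bounds. The same splitting covers $|z|\le1$.

For $\kappa\le0$ the integral over $t\le0$ can be treated in the same way, and $u-w$ has the expansion (\ref{expa}). It involves $c$ only to the left of $\kappa$, which gives its decay. At $\kappa=0$ both $u$ and $u-w$ have this expansion for large $\xi$, so $G$ is a Schwartz function.

(iii) The differential equations follow by differentiating along the straight lines generated by $\mathsf D$. Put $\tilde c=e^{-i\kappa^3/6\alpha}c$. We have
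\[
\int_0^tds\,(\xi-\beta s)^2=t(\xi-\tfrac12\beta t)^2+\tfrac1{12}\beta^2t^3,\qquad \frac{2}{\xi^2}=i\int_0^\infty dt\,e^{-it\xi^2/2}.
\]
Integrating over $\xi$ with a Gaussian regularization, the left side of (\ref{bc}) becomes
\[
e^{i\kappa^3/6\alpha}\,\frac{4\pi^2}{\sqrt{2\pi i}}\int_0^\infty\frac{dt}{t^{3/2}}\Big(\tilde c(\kappa+\alpha t)e^{-i\beta^2t^3/24}-\tilde c(\kappa)\Big).
\]
For bounded $t$ this is dominated convergence. Large $t$ are controlled by the integrations by parts used in (ii). Now insert (\ref{c}). The integrations can be exchanged, because the integrand decays rapidly as $\lambda\to\infty$ and the phase $\lambda t-\beta^2t^3/24$ is non-stationary for $\lambda<0$. The $t$-integral multiplies $e^{i\lambda\kappa/\alpha}$ by $-4\pi^2M'(\lambda)$. Finally $(\kappa-M')e^{i(\lambda\kappa-M)/\alpha}$ is a derivative in $\lambda$, so $M'$ may be replaced by $\kappa$.
\end{proof}

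From now on $c,u,w$ carry the parameters $(\e\alpha,\e\beta)$. By a change of variables they are the functions of Lemma \ref{zero} evaluated at $\e^{-1/3}(\kappa,\xi)$, multiplied by $\e^{1/6}$, $\e^{-1/2}$ and $\e^{-1/2}$ respectively. They satisfy (iii) with $\mathsf D$ replaced by $\e\mathsf D$.

\section{Convergence of the unitary groups}

We first treat one passage, at the point $(x_*,p_*)$. Let $L=\e^{-\tau}$ with a small $\tau>0$, and put
\[
\ell=L\e^{1/3},\qquad \mu=\max(\kappa(p),\e^{1/3}).
\]
Symbols are considered near $(x_*,p_*)$ and for $\kappa(p)\ge-2\ell$. We write $b\lesssim m$ if
\[
\|\partial_x^{\nu'}\partial_p^\nu b\|\le CL^{C'}m\,\mu^{-|\nu|}\qquad\text{for all }\nu,\nu',
\]
with exponents $C'$ that do not depend on $\tau$. Logarithms of $\e$ are absorbed by $L$. Only finitely many of these bounds are used, so an error $O(\e^{1/3}L^{C'})$ is $O(\e^\gamma)$ once $\tau$ is small.

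The first step is to continue the dressed state through the threshold.

\begin{lemma}\label{quasi}
There is an $\mathcal F$-valued symbol $j(x,p)\lesssim1$ such that
\begin{enumerate}
\item $(H_0-E_1-i\e F\cdot\nabla_p)\,j\lesssim\e\varpi^2$ and $\nabla_xj\lesssim\varpi^2$,
\item $j-\psi\lesssim\e\kappa^{-3}$ for $\kappa\ge\e^{1/3}$,
\item $j-Z^*e\lesssim\e^{1/3}$ for $-2\ell\le\kappa\le-\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We evaluate $c$ and $u$ at $\kappa(p)$ and $\xi(k,p)$ and set
\[
j_0=Z^*(\sigma u)+c\,\Phi_0 .
\]
By Lemma \ref{zero}, $c\lesssim\mu^{1/2}$ and $u\lesssim\mu^{1/2}(\mu+|\xi|)^{-2}$, so $j_0\lesssim1$. Comparing with (\ref{psi}), we see that $j_0$ satisfies (ii). For $\kappa\le-\ell$ both $c$ and $u-w$ are $O(\e^\infty)$, and $w$ is concentrated on $|\xi|\le C\ell$. There $\sigma=-(\det\A)^{1/4}+O(\ell)$, and $\xi$ differs from its linear part by $O(\ell^2)$. So $j_0$ satisfies (iii).

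Next we compute the residual. We have
\[
F\cdot\nabla_pj_0=Z^*(\sigma\,\mathsf Du)+(\mathsf Dc)\Phi_0+r'.
\]
Here $r'$ collects the derivatives of $Z^*$, $\sigma$, $\Phi_0$, $\alpha$ and $\beta$, and the term with $((F\cdot\nabla_p)\xi-\beta)\cdot\nabla_\xi u$. Since $\partial k_*/\partial p=\A^{-1}\nabla^2E(q_*)$, the last coefficient is $O(|\xi|)$. Thus $r'\lesssim1$. By (\ref{inter}), (\ref{Phi0}) and $(Q-i\e\mathsf D)u=c$,
\begin{equation}\label{res}
r:=(H_0-E_1-i\e F\cdot\nabla_p)j_0=r''-i\e(\mathsf Dc)\Phi_0-i\e r',
\end{equation}
where $r''=\int_Bdk\,\Xi u-c\,\mathcal I_\kappa(\Xi)$.

The leading part of $r''$ is cancelled by the boundary condition. Let $\tilde\Xi(\xi)$ be $\Xi$ times the Jacobian of $\xi\mapsto k$, extended by zero, and let $Q_\mu=Q(\mu,\xi)$. Equation (\ref{bc}) says that $\int d\xi\,(u-c/Q_\mu)=4\pi^2(\mu-\kappa)c$. Hence
\begin{align}
r''={}&\int d\xi\,\frac{\tilde\Xi(\xi)-\tilde\Xi(0)}{Q_\mu}\Big(i\e\mathsf D+\tfrac12(\mu^2-\kappa^2)\Big)u\nonumber\\
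&+c\,\Big(\mathcal I_\mu(\Xi)-\mathcal I_\kappa(\Xi)+4\pi^2(\mu-\kappa)\tilde\Xi(0)\Big).\label{rho}
\end{align}
The integrand has size $\e\mu^{-1/2}\min(|\xi|,1)(\mu+|\xi|)^{-4}$ in $\mathcal D$. Derivatives which fall on the boundary of the support of $\tilde\Xi$ give terms of size $\e\mu^{-1/2}$. The last bracket vanishes if $\mu=\kappa$. Otherwise $\mu^3=\e$, and the bracket is $\lesssim\mu^2$ by (\ref{dI}). So the first two terms on the right of (\ref{res}) are $\lesssim\e\mu^{-1/2}$ in $\mathcal D$. Lemma \ref{end}(iv) now gives
\begin{equation}\label{Rr}
R_\mu r\lesssim\e\mu^{-2}.
\end{equation}

Let $R=(H_0-E_1+\e^{2/3})^{-1}$. We claim that also $Rr\lesssim\e\mu^{-2}$. For $\kappa\le\e^{1/3}$ this is (\ref{Rr}). Let $\kappa\ge\e^{1/3}$, and let $P_0$ be the projection onto $\psi$. The operator $\kappa^2R_\kappa\lesssim1$ has its spectrum in $[0,\frac23]\cup\{1\}$. By the holomorphic functional calculus $P_0\lesssim1$ and $RR_\kappa^{-1}(1-P_0)\lesssim1$. This takes care of $(1-P_0)Rr$.

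In this region (\ref{res}) and (\ref{rho}) express $r/\e$ as a linear function of $(u,c)$ which does not contain $\e$. Let $r_0$ be its value at $(c_0/Q,c_0)$. By Lemma \ref{zero}, the estimate (\ref{Rr}) holds for $r-\e r_0$ with an extra factor $\e\kappa^{-3}$. At fixed $(x,p)$,
\[
\langle\psi,r_0\rangle=\lim_{\e\to0}\langle\psi,r/\e\rangle=-i\langle\psi,F\cdot\nabla\psi\rangle=0 .
\]
Therefore
\[
P_0Rr=\e^{-2/3}\kappa^2P_0R_\kappa(r-\e r_0)\lesssim\e^{4/3}\kappa^{-3}\le\e\kappa^{-2},
\]
and the claim is proved.

Finally put $j=j_0-Rr$. Its residual is
\[
\e^{2/3}Rr+i\e F\cdot\nabla_p(Rr)\lesssim\e^{5/3}\mu^{-2}\lesssim\e\varpi^2 .
\]
Properties (ii) and (iii) are preserved. The bound on $\nabla_xj$ follows from (ii) and $j\lesssim1$, because $\psi$ does not depend on $x$.
\end{proof}

The second step shows that the pair produced by $\mathcal B_L$ no longer interacts.

\begin{lemma}\label{out}
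If $\operatorname{supp}\zeta$ and $\delta$ are small, then for $0\le t\le2\delta$ and every $l$
\[
\big\|\langle(x-y)/\e\rangle^{-l}\,U^{(1)}(t)\,\mathcal B_L\big\|\le C_l\,\e^{l/3-1}.
\]
\end{lemma}

\begin{proof}
On the support of $\nabla\theta_L$ the time $s_0=-\kappa/\alpha$ is positive and of order $\ell$. Solving $(Q-i\e\mathsf D)w=0$ from $\kappa=0$ gives
\begin{equation}\label{wG}
w=\e^{-1/2}G\big(\e^{-1/3}(\xi-\beta s_0)\big)\exp\Big(-\frac i\e\int_0^{s_0}ds\,Q(\kappa+\alpha s,\xi-\beta s)\Big).
\end{equation}
In $e$ we have $\xi=\A^{1/2}(k_*-k)$, so at fixed $p$ the operator $x-y=-i\e\nabla_k$ equals $i\e\A^{1/2}\nabla_\xi$. Applied to (\ref{wG}), each factor $\xi-\beta s_0$ yields $O(\ell/L)$, and each factor $x-y-\frac12s_0^2\,\nabla^2E(q_*)F$ yields $O(\ell^2/L)$.

Let $\mathsf n$ be the direction of $\nabla^2E(q_*)F$ at $(x_*,p_*)$, and put
\[
Y=\mathsf n\cdot(x-y),\qquad \dot Y=\mathsf n\cdot(\nabla E_1(q)-\nabla\omega(k))=\mathsf n\cdot\A^{1/2}\xi+O(\xi^2).
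\]
Up to $O(\e^\infty)$, the range of $\mathcal B_L$ thus lies where $Y/\ell^2$ and $\dot Y/\ell$ belong to a compact subset of $(0,\infty)$. By (\ref{wG}) a derivative of its symbol in $p$ or $k$ costs at most $L^3\e^{-1/3}$. So the range is also localized near $(x,q,y,k)=(x_*,q_*,x_*,k_*)$.

Consider the symbols for which a momentum derivative costs $\ell^{-1}$ and a position derivative costs $\ell^{-2}$. After rescaling this is the standard calculus with small parameter $\e/\ell^3=L^{-3}$. We have shown that $\mathcal B_L=b^{\rm W}\mathcal B_L+O(\e^\infty)$ for a symbol $b$ of this class supported in the region just described. By Taylor's formula and Egorov's theorem,
\[
Y(t):=U^{(1)}(-t)\,Y\,U^{(1)}(t)=Y+t\dot Y+t^2b_t^{\rm W}.
\]
Here $b_t$ is an ordinary bounded symbol, which on $\operatorname{supp}b$ is close to $|\nabla^2E(q_*)F(x_*)|>0$. So $Y(t)/(\ell+t)^2$ has bounded rescaled derivatives and is elliptic on $\operatorname{supp}b$, uniformly in $t$. The parametrix construction gives $b^{\rm W}=Y(t)^lA_l+O(\e^\infty)$ with $\|A_l\|\le C_l\ell^{-2l}$. The lemma follows, since $\e/\ell^2\le\e^{1/3}$ and $\|\mathcal B_L\|\le C\e^{-1/3}L^{C'}$.
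\end{proof}

Formula (\ref{wG}) also shows how $\mathcal B_L$ and $\mathcal B$ act on localization. They keep only the points $(x,p)$ with $|p|=\pc$ and map them to $(x,q_*(p),x,k_*(p))$. This is the classical jump.

\begin{proposition}\label{pass}
Let $\delta$ be small and let $z$ be the point whose orbit reaches $(x_*,p_*)$ at time $\delta$. Let $\phi=O(1)$ be localized in a small neighborhood of $z$, and let $\phi_s=U^{(0)}(s)\phi$. Then for $\gamma<1/3$
\begin{equation}\label{passeq}
U(2\delta)J_0\phi=J_1\int_0^{2\delta}ds\;U^{(1)}(2\delta-s)\,\mathcal B\phi_s+O(\e^\gamma),
\end{equation}
and the integral is $O(1)$. For $0\le t\le2\delta$ the part of $U(t)J_0\phi$ with $|x-x_*|\ge C\delta$ is $O(\e^\gamma)$.
\end{proposition}

\begin{proof}
We may assume that $\phi_s$ is localized in the interior of $\{\zeta=1\}$, in $\{\kappa>0\}$ for $s=0$, and in $\{\kappa<0\}$ for $s=2\delta$.

Let $b\lesssim1$ be supported in $\operatorname{supp}\zeta$. The norm of $\Op(b)$ is at most $\int d\eta\,\sup_p\|\widehat b(\eta,p)\|$, which involves only derivatives in $x$. From (\ref{comm}) and $e^{i\eta\cdot x}E_1(p)=E_1(p-\e\eta)e^{i\eta\cdot x}$ we obtain
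\begin{equation}\label{calc}
H\Op(b)-\Op(b)H^{(0)}=\Op\big((H_0-E_1-i\e X)b\big)+O(\e^{4/3}L^{C'}),
\end{equation}
where $X=F\cdot\nabla_p+\nabla E_1\cdot\nabla_x$. Since $\varpi(p)/\varpi(p-\e\eta)\le C\langle\eta\rangle$, we also have
\begin{equation}\label{fact}
\Op(\varpi^2b)=W^*AW+O(\e^{2/3}L^{C'}),\qquad \|A\|\le CL^{C'}.
\end{equation}

Put $\mathcal J=\Op(\zeta\theta_Lj)$. We use (\ref{calc}) and Lemma \ref{quasi}(i), and in the term with $\nabla\theta_L$ we replace $j$ by $Z^*e$ according to Lemma \ref{quasi}(iii). The term with $X\zeta$ is supported away from $\phi_s$. This gives
\[
(H\mathcal J-\mathcal JH^{(0)})\phi_s=i\e J_1\mathcal B_L\phi_s+\e W^*AW\phi_s+O(\e^{4/3}L^{C'}).
\]
We claim that consequently
\begin{equation}\label{duh0}
U(t)\mathcal J\phi-\mathcal J\phi_t-\int_0^tds\,U(t-s)J_1\mathcal B_L\phi_s=O(\e^{1/3}L^{C'}).
\end{equation}
With $f(H)$ applied this is Duhamel's formula, because by Lemma \ref{smooth}, for $\|\Psi\|=1$,
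\[
\int_0^tds\,\big|\langle WU(s-t)f(H)\Psi,AW\phi_s\rangle\big|\le C\e^{1/3}\|A\|.
\]
With $1-f(H)$ applied, each term of (\ref{duh0}) is small by (\ref{energy}). Indeed $(H_0-E_1)\mathcal J=O(\e^{2/3}L^{C'})$ by Lemma \ref{quasi}(i). Also $(H_0-E_1)J_1\mathcal B_L=O(\e^{1/3}L^{C'})$, since $Qe\lesssim\e^{2/3}$ and the term (\ref{contr}) is negligible by Lemma \ref{out}.

By Lemma \ref{quasi}(ii), $\mathcal J\phi=J_0\phi+O(\e L^{C'})$. By Lemmas \ref{adia} and \ref{out} we may replace $U(t-s)J_1$ by $J_1U^{(1)}(t-s)$ in (\ref{duh0}), with error $C\e\|\mathcal B_L\|$. Thus for $0\le t\le2\delta$
\begin{equation}\label{duh}
U(t)J_0\phi=\mathcal J\phi_t+J_1\int_0^tds\;U^{(1)}(t-s)\,\mathcal B_L\phi_s+O(\e^\gamma).
\end{equation}
This implies the statement about $x$, since $\mathcal J$ and $J_1$ commute with smooth cutoffs in $x$ up to $O(\e^{2/3}L^{C'})$ and $O(\e)$. At $t=2\delta$ the term $\mathcal J\phi_t$ is negligible.

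It remains to replace $\mathcal B_L$ by $\mathcal B$. Let $\vartheta(p)\lesssim1$ be supported in $|\kappa|\le2\ell$. Since
\[
E_1(p-k)+\omega(k)-E_1(p)=Q\big(\kappa,\A^{1/2}(k_*-k)\big)+O(|k-k_*|^3)
\]
and $(Q-i\e\mathsf D)w=0$, on this support
\[
\big(E_1(p-k)+\omega(k)-E_1(p)-i\e X\big)e\lesssim\e .
\]
We repeat the argument for (\ref{duh0}) with $H^{(1)}$ in place of $H$. With $\mathcal E=\Op(\zeta\vartheta e)$ and $0\le t'\le t\le2\delta$ it yields
\begin{equation}\label{shift}
\int_{t'}^tds\;U^{(1)}(t-s)\Op\big(-\zeta(F\cdot\nabla\vartheta)e\big)\phi_s=U^{(1)}(t-t')\mathcal E\phi_{t'}-\mathcal E\phi_t+O(\e^\gamma).
\end{equation}
For $\vartheta=\theta_L-\theta_1$, $t'=0$ and $t=2\delta$ the right side is $O(\e^\gamma)$. This proves (\ref{passeq}). Finally, (\ref{fact}) with $L=1$ gives $\mathcal B=\e^{-1/3}W^*AW+O(\e^{1/3})$ with bounded $A$. So the integral in (\ref{passeq}) is bounded by Lemma \ref{smooth}.
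\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{adia} and Proposition \ref{pass} are estimates in operator norm with a cutoff on the right. They therefore remain true when $\phi$ depends on further variables $k_1,\dots,k_n$. Choose $\delta$ so small that at each emission the earlier bosons are at a distance much larger than $\delta$ from the electron. Then choose $\mathcal O$ so small that its orbits stay close to the orbit of $z_0$. In particular, outside the intervals $(t_n-\delta,t_n+\delta)$ they stay away from $|q|=\pc$ and from $y_j=x$.

Let $\|\phi\|\le1$ and $\phi_n(t)=\mathcal V_n(t)b^{\rm W}\phi$. We show step by step that $\phi_n(t)$ is bounded, that it is localized on the classical image of $\operatorname{supp}b$, and that
\[
U(t)J_0b^{\rm W}\phi=J_n\phi_n(t)+O(\e^\gamma)\qquad\text{for all }\gamma<1/3 .
\]
This holds at $t=0$. Suppose it holds at $t'$, and define $\Theta_s$ as in Lemma \ref{spec} with $\Theta=J_0\phi_n(t')$. By (\ref{energy}) and (\ref{interp}), $I_n\Theta_0=J_n\phi_n(t')+O(\e^\gamma)$.

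Between emissions Lemma \ref{adia} gives $\Theta_s=J_0\phi_n(t'+s)+O(\e)$. If $t'=t_{n+1}-\delta$, Proposition \ref{pass} gives
\[
\Theta_{2\delta}=J_1\phi_{n+1}(t_{n+1}+\delta)+O(\e^\gamma),
\]
with $\phi_{n+1}$ bounded and correctly localized, and it confines the electron at intermediate times. In both cases the electron stays away from the $n$ spectators up to $O(\e^\gamma)$. So Lemma \ref{spec} applies. Together with (\ref{interp}), $I_nJ_0=J_n$ and $I_nJ_1=J_{n+1}$, it gives the assertion at the later time. There are finitely many steps, and all bounds are uniform in $\phi$ and $t$.
\end{proof}

\section{Wave packets}

For a wave packet the emission takes a simple form. Let
\[
\phi(p)=\e^{-3/4}e^{-ix_0\cdot p/\e}\,\varphi\big(\e^{-1/2}(p-q_0)\big)
\]
with a normalized Schwartz function $\varphi$, and let $\phi_s=U^{(0)}(s)\phi$. Suppose that the orbit of $z_0=(x_0,q_0)$ is as in Theorem \ref{main} and first reaches the threshold at $(x_*,p_*)$. We evaluate $\alpha$, $\beta$, $\A$ and $k_*$ at this point.

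\begin{corollary}
For fixed $t\le T$ after the first emission and before the second one,
\[
U(t)J_0\phi=J_1U^{(1)}(t-t_1)\phi^++O(\e^{1/6}),
\]
where
\[
\phi^+(q,k)=-\e^{-1/2}(\det\A)^{1/4}\,G_{\alpha,\beta}\big(\e^{-1/3}\A^{1/2}(k_*-k)\big)\,\phi_{t_1}(q+k).
\]
\end{corollary}

\begin{proof}
By Egorov's theorem all moments of $\e^{-1/2}(x-x(s))$ and $\e^{-1/2}(p-p(s))$ in $\phi_s$ are bounded, where $(x(s),p(s))$ is the orbit of $H^{(0)}$. Since $\e^{1/2}\ll\e^{1/3}$, we have $\mathcal B\phi_s=O(\e^\infty)$ for $s\le t_1$. Let $\vartheta$ equal $\theta_1$ for $\kappa\le\e^{1/3}$ and vanish for $\kappa\ge2\e^{1/3}$. For $t_1\le s\le t_1+\delta$ the region $\kappa\ge\e^{1/3}$ is negligible for the same reason. So (\ref{shift}) on this time interval gives
\[
\mathcal V_1(t)\phi=U^{(1)}(t-t_1)\,\mathcal E\phi_{t_1}+O(\e^\gamma).
\]
A derivative of the symbol of $\mathcal E$ costs $O(1)$ in $x$ and $O(\e^{-1/3})$ in $p$. Freezing the symbol at $(x_*,p_*)$ therefore changes $\mathcal E\phi_{t_1}$ by $O(\e^{1/6})$, and the result is $\phi^+$. Now apply Theorem \ref{main}.
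\end{proof}

The kernel of $\Lambda$ is bounded and $k$ concentrates at $k_*$, so $J_1$ is asymptotically isometric on these states. Unitarity then gives $\|G_{\alpha,\beta}\|=1$. Thus the rescaled momentum $\e^{-1/3}\A^{1/2}(k_*-k)$ of the emitted boson has the probability density $|G_{\alpha,\beta}|^2$. It does not depend on the shape of the packet, and the model enters only through $\alpha$ and $\beta$.

\end{document}
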